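\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\Ba}{\mathfrak{B}_a}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of uniqueness for weighted least gradient problems
arising in conductivity imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moradifam, Nachman and Tamasan that an
admissible $C^1$ minimizer $u$ of a weighted least gradient problem is the only
minimizer of bounded variation. The proof covers all dimensions, continuous
weights, and both insulating and perfectly conducting inclusions. From a second
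minimizer we build a curl-free multiple of $\nabla u$, and subtracting its
potential from $u$ lowers the energy. We also make explicit two conditions on
the zeros of the weight that the original proof uses tacitly, and show that the
statement is false without either of them.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with connected
boundary. Given $f\in C(\partial\Omega)$ and a bounded weight $a\ge0$, we ask
whether the problem
\[
\inf\Big\{\int_\Omega a|Dv| :\ v\in BV(\Omega),\ v|_{\partial\Omega}=f\Big\}
\]
can have more than one minimizer. The question comes from conductivity imaging.
If $\nabla\cdot\sigma\nabla u=0$ with boundary voltage $f$, then $u$ is a
minimizer for the measurable quantity $a=\sigma|\nabla u|$ \cite{NTT}.
Uniqueness therefore means that $f$ and $a$ determine $u$, and with it $\sigma$.

For $a\equiv1$ the problem was studied by Sternberg, Williams and Ziemer
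\cite{SWZ}. Jerrard, Moradifam and Nachman \cite{JMN} proved uniqueness for
$C^{1,1}$ weights with a positive lower bound, and showed that it can fail for
$C^{1,\alpha}$ weights. Much less is needed from $a$ when one regular minimizer
is known to exist. This was shown for continuous Sobolev competitors in
\cite{NTT,MNT12}, and for $BV$ competitors by Moradifam, Nachman and Tamasan
\cite{MNT}; see \cite{HMN} for the anisotropic case. The proof in \cite{MNT}
obtains a calibration by duality, shows that almost all level sets of a second
minimizer are $C^1$ hypersurfaces, and uses Alexander duality to connect these
hypersurfaces to $\partial\Omega$. The purpose of this paper is to give a proof
that needs none of these steps.

We recall the setting of \cite{MNT}, following the statement and numbering of
the arXiv text. The zero set $S=\{x\in\bar\Omega: a(x)=0\}$ satisfies
\begin{equation}\label{str}
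\bar S=\bar O_0\cup\Gamma .
\end{equation}
Here $\Gamma$ is Lebesgue null, and $a=0$ on the open insulating set $O_0$,
whose closure is a disjoint union of finitely many $C^1$-diffeomorphic copies
of the closed unit ball in $\Omega$. If $n=2$ there is at most one copy. Let
$\Ba$ be the set of vector fields $b$ with compact support in $\Omega$ such that
$|b|\le a$ a.e.\ and $\nabla\cdot b\in L^n(\Omega)$. The energy of
$v\in BV_{loc}(\Omega\setminus\bar S)$ is the weighted total variation of
\cite{AB},
\begin{equation}\label{energy}
E(v)=\int_\Omega|Dv|_a=\sup_{b\in\Ba}\int_\Omega v\,\nabla\cdot b\,dx .
\end{equation}
It does not depend on the values of $v$ in $\bar S$. Finite energy is understood
to include the existence of the integrals in \eqref{energy}. The problem is
\begin{equation}\label{prob}
\min\{E(v):\ v\in BV_{loc}(\Omega\setminus\bar S),\ v|_{\partial\Omega}=f\},
\end{equation}
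where the boundary condition has its usual meaning for $BV$ traces:
\begin{equation}\label{trace}
\lim_{r\to0}r^{-n}\int_{B_r(x)\cap\Omega}|v-f(x)|\,dy=0
\quad\text{for $\Hm$-a.e. }x\in\partial\Omega .
\end{equation}

\begin{definition}[Admissibility]\label{adm}
The pair $(f,a)$ is admissible if \eqref{str} holds and \eqref{prob} has a
solution $u\in C^1(\bar\Omega\setminus O_0)$ whose critical set
$O_\infty=\{x\in\bar\Omega\setminus\bar O_0:\nabla u(x)=0\}$ has the following
two properties: $K:=\overline{u(O_\infty)}$ has empty interior, and
$a\in C(\bar\Omega\setminus(O_0\cup O_\infty))$.
\end{definition}

The set $O_\infty$ contains the perfect conductors. We write
\[
G=\Omega\setminus(\bar O_0\cup O_\infty),\qquad U=\{x\in G:\ u(x)\notin K\}.
\]

Theorem 1.1 of \cite{MNT} asserts uniqueness for every admissible pair. Taken
literally this is false, because a minimizer may jump across $\Gamma$ at no
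cost (Examples \ref{ex1} and \ref{ex2} below). We therefore state two
conditions that are left implicit there.
\begin{itemize}
\item[(H1)] $\Hm(\Gamma\cap U)=0$.
\item[(H2)] If $w\in BV_{loc}(\Omega\setminus\bar S)$ has zero trace and
$E(w)=0$, then $w=0$ a.e.\ in $\Omega\setminus\bar S$.
\end{itemize}
The proof of \cite[Lemma 3.1]{MNT} divides by $a$ outside the inclusions, and
thus treats $\Gamma\cap G$ as negligible. Condition (H1) is automatic in the
conductivity problem, where $a=\sigma|\nabla u|>0$ in $G$.

Condition (H2) enters in the last step of the proof in \cite{MNT}. It is
necessary for uniqueness, since $u+w$ is a solution for every such $w$. It
holds, for instance, if $\Omega\setminus\bar S$ is connected and $a$ is locally
bounded away from zero there. Indeed, testing \eqref{energy} with small smooth
fields then shows that $w$ is constant.

\begin{theorem}[Uniqueness]\label{main}
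Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with connected boundary,
and let $(f,a)$ be admissible. If {\rm(H1)} and {\rm(H2)} hold, then $u$ is the
only solution of \eqref{prob} in $BV_{loc}(\Omega\setminus\bar S)$.

More precisely, let $(f,a)$ be any admissible pair and $v$ any solution. Suppose
that {\rm(H1)} holds, or that $v\in BV_{loc}(U)$ and $|Dv|(\Gamma\cap U)=0$.
Then $v=u$ a.e.\ in $G$ and $E(v-u)=0$.
\end{theorem}

The second part applies under exactly the hypotheses of \cite{MNT}. It shows
that an admissible pair has a unique solution if and only if (H2) holds and
every solution $v$ lies in $BV_{loc}(U)$ with $|Dv|(\Gamma\cap U)=0$. It also
shows that (H2) is not needed to recover $u$ in $G$.

The idea of the proof is as follows. The derivative of a second minimizer $v$
is parallel to $\nabla u$. Hence any field $g\nabla u$, where $g$ is a function
of $u$ and $v$, is curl free. Take $0\le g\le1$, vanishing where $v=u$. The
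field then stays curl free when extended by zero outside $\Omega$, so it is the
gradient of a function $\psi$ that vanishes on $\partial\Omega$. Since
$\nabla(u-\psi)=(1-g)\nabla u$, minimality of $u$ forces $g=0$.

The parallelism itself is known. It is \cite[Lemma 3.1]{MNT}, and it belongs to
the calibration theory of \cite{MRS,Mo}; we derive it from a local first
variation. Working away from the critical values of $u$ also follows
\cite{MNT}. What we add is the competitor $u-\psi$, which replaces the analysis
of level sets. The use of the Poincar\'e lemma in place of a separation theorem
is in the spirit of Lima's proof of the Jordan--Brouwer theorem \cite{Li}, and
Lemma \ref{remove} adapts a classical covering argument of Besicovitch
\cite{Be}.

We end the introduction with the two counterexamples. In both, $a$ is smooth,
so that $E(v)=\int_\Omega a|Dv|$ for $v\in BV(\Omega)$ \cite{AB}.

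\begin{example}[(H1) cannot be dropped]\label{ex1}\rm
Let $B'$ be the unit ball of $\R^{n-1}$, $\Omega=(-1,1)\times B'$,
$a(x_1,x')=(|x'|^2-\frac14)^2$ and $f=x_1$. Integration along the
$x_1$-direction shows that every competitor has energy at least
$2\int_{B'}a\,dx'$. This value is attained by $u=x_1$, so the pair is
admissible with $O_0=O_\infty=\emptyset$ and $\Gamma=\{|x'|=\frac12\}$.
Condition (H2) holds. But the same value is attained by the competitor equal to
$x_1^3$ for $|x'|<\frac12$ and to $x_1$ elsewhere.
\end{example}

\begin{example}[(H2) cannot be dropped]\label{ex2}\rm
Let $\Omega=B_1(0)$, $a=(|x|^2-\frac14)^2$ and $f=0$. The pair is admissible
with $u=0$, and (H1) holds because $U=\emptyset$. The characteristic function
of $B_{1/2}(0)$ is a second solution.
\end{example}

\section{Preliminaries}

In this section we prove three elementary lemmas. We use two standard facts
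about a function $w\in BV_{loc}$ on an open set (see \cite[Chapters 2 and
3]{AFP}). First, its mollifications $w_\epsilon$ converge to $w$ in
$L^{n/(n-1)}_{loc}$, and
\begin{equation}\label{moll}
\nabla w_\epsilon\,dx\rightharpoonup Dw,\qquad
|\nabla w_\epsilon|\,dx\rightharpoonup|Dw|
\end{equation}
against continuous functions of compact support. Second, if
$\theta\in C^1(\R)$ has bounded derivative, then $\theta(w)\in BV_{loc}$ and
$D\theta(w)=\gamma\,Dw$ for a bounded scalar Borel function $\gamma$
\cite[Theorem 3.96]{AFP}.

Fix an admissible pair, and extend $u$ across $O_0$ to a Lipschitz function on
$\bar\Omega$. On the open set
\[
P=G\setminus\bar S
\]
the weight $a$ is continuous and positive, and $\nu=\nabla u/|\nabla u|$ is
continuous. Moreover $G\setminus P$ is Lebesgue null, and $a|\nabla u|=0$ a.e.\
outside $P$. Integration by parts in \eqref{energy} gives
\begin{equation}\label{lip}
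E(w)\le\int_\Omega a|\nabla w|\,dx\qquad\text{for Lipschitz }w .
\end{equation}
The first lemma separates off the part of the energy carried by $P$.

\begin{lemma}\label{split}
On the vector space of functions of finite energy there is a seminorm $R$ such
that
\[
E(w)=\int_P a|Dw|+R(w).
\]
It vanishes on $u$ and on all $BV$ functions with compact support in $P$. In
particular $E(u)=\int_\Omega a|\nabla u|\,dx$.
\end{lemma}
{\bf Proof:} Let $\varphi\in C_c^\infty(P)$, $0\le\varphi\le1$. Since
$\Ba=\varphi\Ba+(1-\varphi)\Ba$, we have
\begin{equation}\label{two}
E(w)=\sup_{b\in\Ba}\int w\,\nabla\cdot(\varphi b)\,dx
+\sup_{b\in\Ba}\int w\,\nabla\cdot((1-\varphi)b)\,dx .
\end{equation}
The first supremum equals $\int\varphi a|Dw|$. To bound it above, let
$\epsilon\to0$ in
$\int w_\epsilon\nabla\cdot(\varphi b)\le\int\varphi a|\nabla w_\epsilon|$. To
bound it below, use the fields $b\in C_c^\infty(P;\R^n)$ with $|b|\le a$, which
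are uniformly dense among the fields in $C_c(P;\R^n)$ with that bound.

Now let $\varphi$ increase along a sequence that is eventually $1$ on each
compact subset of $P$. The first term in \eqref{two} tends to $\int_Pa|Dw|$.
The second term is a seminorm, so its limit $R$ is a seminorm. It is eventually
zero if $w$ has compact support in $P$. Finally, $R(u)=0$ by \eqref{lip}.
\hfill$\Box$

\medskip
We call a bounded field $\omega$ curl free if
$\partial_i\omega_j=\partial_j\omega_i$ in the sense of distributions for all
$i,j$. The next lemma will take care of $\partial\Omega$ and $\Gamma$ at the
same time.

\begin{lemma}\label{remove}
Let $M\subset\R^n$ be open, and let $N\subset M$ be relatively closed with
$\Hm(N)<\infty$. Suppose that $\omega\in L^\infty(M;\R^n)$ is curl free in
$M\setminus N$ and that $r^{-n}\int_{B_r(x)}|\omega|\to0$ as $r\to0$ for
$\Hm$-a.e.\ $x\in N$. Then $\omega$ is curl free in $M$.
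\end{lemma}
{\bf Proof:} Extend $\omega$ by zero. Fix $\xi\in C_c^\infty(M)$ and
$0<\epsilon<1$, and put $A=N\cap\supp\xi$. For a small enough $\delta<\epsilon$
the closed set
\[
A'=\Big\{x\in A:\ \int_{B_r(x)}|\omega|\le\epsilon r^n
\text{ for all }r\le2\delta\Big\}
\]
satisfies $\Hm(A\setminus A')<\epsilon$. Cover $A'$ by open balls centered on
$A'$ with $\sum r_k^{n-1}\le C$, and cover $A\setminus A'$ by open balls with
$\sum r_k^{n-1}\le C\epsilon$. All radii are taken below $\delta$, and $C$
denotes constants independent of $\epsilon$.

Finitely many of these balls $B_{r_k}(x_k)$ cover the compact set $A$. Let
$\zeta=\min_k\zeta_k$, where $0\le\zeta_k\le1$ is $r_k^{-1}$-Lipschitz, equals
$0$ on $B_{r_k}(x_k)$, and equals $1$ outside $B_{2r_k}(x_k)$. Then
\[
\int|\omega||\nabla\zeta|\le\sum_k\frac1{r_k}\int_{B_{2r_k}(x_k)}|\omega|
\le C\epsilon,\qquad
\int(1-\zeta)\le C\sum_k r_k^n\le C\epsilon .
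\]
The Lipschitz function $\zeta\xi$ has compact support in $M\setminus N$.
Testing with it gives
$|\int(\omega_j\partial_i\xi-\omega_i\partial_j\xi)|\le C\epsilon$, and
$\epsilon$ is arbitrary. \hfill$\Box$

\medskip
The topological assumptions on $\partial\Omega$ and $O_0$ are used only in the
following form of the Poincar\'e lemma.

\begin{lemma}\label{pot}
Let $\omega$ be bounded and curl free in $M=\R^n\setminus\bar O_0$, with
$\omega=0$ outside $\Omega$. Then there is a Lipschitz function $\psi$ on
$\R^n$ with $\nabla\psi=\omega$ a.e.\ in $M$ and $\psi=0$ on $\partial\Omega$.
\end{lemma}
{\bf Proof:} By mollification, $\omega$ has a Lipschitz potential on each ball
in $M$, unique up to a constant. Near infinity the potential is constant.

If $n\ge3$, then $M$ is simply connected by van Kampen's theorem, since filling
in $O_0$ amounts to attaching $n$-cells. If $n=2$, then $M\cup\{\infty\}$ is a
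sphere with at most one closed disc removed, and so is simply connected. In
both cases the local potentials patch together to a potential $\psi$ on $M$.

Since $\partial O_0$ is $C^1$, $\psi$ has a Lipschitz extension to $\R^n$. Since
$\partial\Omega$ is Lipschitz and connected, $\R^n\setminus\bar\Omega$ is
connected. Hence $\psi$ is constant on $\R^n\setminus\Omega$, and we subtract
this constant. \hfill$\Box$

\section{Uniqueness of minimizers}

Throughout this section $u$ is the solution in Definition \ref{adm} and $v$ is
any solution of \eqref{prob}. We first show that their derivatives point in the
same direction.

\begin{lemma}\label{parallel}
$Dv=\nu|Dv|$ in $P$.
\end{lemma}
{\bf Proof:} Fix a ball $B\subset\subset P$ and $\chi\in C_c^\infty(P)$ with
$0\le\chi\le1$ and $\chi=1$ on $B$. Let $w=v+\chi(v_\epsilon-v)$. Then
$R(w)=R(v)$ and
\[
Dw=(1-\chi)Dv+\big(\chi\nabla v_\epsilon+(v_\epsilon-v)\nabla\chi\big)dx .
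\]
By Lemma \ref{split} and \eqref{moll}, $E(w)\le E(v)+o(1)=E(u)+o(1)$ as
$\epsilon\to0$.

For $t>0$ the function $(u+tw)/(1+t)$ is a competitor in \eqref{prob}. We apply
Lemma \ref{split} to $u+tw$, and use the triangle inequality for $R$ and for
the integral over $P\setminus B$. This gives
\begin{align*}
(1+t)E(u)&\le E(u+tw)\\
&\le E(u)+tE(w)-\int_B a\big(|\nabla u|+t|\nabla v_\epsilon|
-|\nabla u+t\nabla v_\epsilon|\big)\,dx .
\end{align*}
Subtracting $E(u)$, dividing by $t$ and letting $t\to0$, we obtain
\[
\int_B a\big(|\nabla v_\epsilon|-\nu\cdot\nabla v_\epsilon\big)\,dx
\le E(w)-E(u)\le o(1).
\]
The integrand is non-negative, and $a$ and $\nu$ are continuous. Letting
$\epsilon\to0$ and using \eqref{moll}, we find that the measure
$a(|Dv|-\nu\cdot Dv)$ vanishes in $B$. Since $a>0$ and $|\nu|=1$, the lemma
follows. \hfill$\Box$

\medskip
The next proposition is the main step.

\begin{proposition}\label{key}
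Suppose that {\rm(H1)} holds, or that $v\in BV_{loc}(U)$ and
$|Dv|(\Gamma\cap U)=0$. Then $v=u$ a.e.\ in $U$.
\end{proposition}
{\bf Proof:} Let $\eta\in C_c^\infty(\R\setminus K)$ with $0\le\eta\le1$, and
let $\theta(s)=s^2/(1+s^2)$. In $\Omega\setminus\bar O_0$ define
\[
g=\eta(u)\,\theta(v-u),\qquad \omega=g\nabla u ,
\]
and set $\omega=0$ outside $\Omega$. Then $0\le g\le1$ and $\omega$ is bounded.
We claim that $\omega$ is curl free in $M=\R^n\setminus\bar O_0$.

In $P$ we have
\[
\partial_i\omega_j-\partial_j\omega_i=\partial_ju\,D_ig-\partial_iu\,D_jg .
\]
This identity is clear for smooth $u$, and it follows for $u\in C^1$ by
approximation. By Lemma \ref{parallel} and the chain rule, $Dg$ is $\nabla u$
times a scalar measure, so the right-hand side is zero. Also, $\omega$ vanishes
near every point of $\Omega\setminus\bar O_0$ at which $u\notin\supp\eta$. Hence
$\omega$ is curl free outside the relatively closed set
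\[
N=\partial\Omega\cup\{x\in\Gamma\cap U:\ u(x)\in\supp\eta\}.
\]
Under (H1) the second part of $N$ is $\Hm$-null. Under the alternative
hypothesis $Dv=\nu|Dv|$ holds in all of $U$, so the same computation applies in
$U$ and we may take $N=\partial\Omega$. In either case $\Hm(N)<\infty$. Since
$|\omega|\le C|v-u|$, condition \eqref{trace} gives
$r^{-n}\int_{B_r(x)}|\omega|\to0$ for $\Hm$-a.e.\ $x\in N$. Lemma \ref{remove}
now proves the claim.

Let $\psi$ be the potential given by Lemma \ref{pot}. Then $u-\psi$ is a
Lipschitz competitor, and its gradient outside $\bar O_0$ is $(1-g)\nabla u$.
By minimality, \eqref{lip} and Lemma \ref{split},
\[
\int_\Omega a|\nabla u|\,dx=E(u)\le E(u-\psi)
\le\int_{\Omega\setminus\bar O_0}a(1-g)|\nabla u|\,dx .
\]
Thus $g=0$ a.e.\ in $G$. Since $\eta$ was arbitrary, $v=u$ a.e.\ in $U$.
\hfill$\Box$

\medskip
It remains to treat the critical levels of $u$.

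\medskip
{\bf Proof of Theorem \ref{main}:} Let $v$ be as in the second part of the
theorem. Each point of $P$ lies in an open cube $Q\subset P$ with an edge
direction $e$ such that $e\cdot\nabla u>0$ in $Q$. By Lemma \ref{parallel},
$e\cdot Dv\ge0$ in $Q$. So on almost every segment of $Q$ parallel to $e$, the
function $v$ has a non-decreasing representative.

On such a segment $u$ is continuous and strictly increasing. Since $K$ is
closed and has empty interior, $\{u\notin K\}$ is open and dense in the
segment. By Proposition \ref{key}, for almost every segment the representative
agrees with $u$ on a dense subset. A monotone function that agrees with a
continuous function on a dense subset of an open interval agrees with it
everywhere. Hence $v=u$ a.e.\ in $P$, and so a.e.\ in $G$.

Now Lemma \ref{split} and $E(v)=E(u)$ give $R(v)=R(u)=0$. Therefore
\[
E(v-u)=R(v-u)\le R(v)+R(u)=0 ,
\]
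which proves the second part. The function $v-u$ has zero trace, so under (H2)
it vanishes a.e.\ in $\Omega\setminus\bar S$. This proves the first part.
\hfill$\Box$

\begin{remark}\rm
The proof does not use that $u$ is $C^1$ across $\partial O_\infty$. It is
enough that $u$ be Lipschitz, that $O_\infty$ be a relatively closed set on
which $\nabla u=0$ a.e., and that $u$ be $C^1$ with $\nabla u\ne0$ in $G$, the
other hypotheses being unchanged. This covers potentials whose gradient jumps
at the boundary of a perfect conductor, such as the one in
\cite[Example 1.2]{MNT}.
\end{remark}

\end{document}
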